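\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof that gradient descent finds planted cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheissari, Jagannath, and Xu proved that gradient descent on a Lagrangian
relaxation of the maximum clique problem, started from the full vertex set,
recovers a planted clique of size $k\ge C\sqrt n$. They proved the same for a
Gibbs sampler at inverse temperature $\beta\ge C\log n$. We give a short,
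self-contained proof of their theorem. It rests on one observation: adding an
edge between two vertices that a trajectory never deletes can only make that
trajectory more likely. Together with Doob's maximal inequality, this controls
the degrees of the clique vertices without any auxiliary process or coupling.
One argument covers both chains, and it works for all $\beta\ge C(\log n)/k$,
in particular at every constant temperature.
\end{abstract}

\maketitle

\section{Introduction}

A local search algorithm on a random input is hard to follow because its
current state depends on the same randomness that will decide its next move.
The planted clique problem of Jerrum~\cite{Jer} and Ku\v cera~\cite{Kuc}, which
asks for a clique of size $k$ hidden in a random graph on $n$ vertices, is a
basic example of this difficulty.

For $k\ge C\sqrt{n\log n}$ the clique can be read off from the
degrees~\cite{Kuc}. For $k\ge C\sqrt n$ it can be found by a spectral
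method~\cite{AKS}, by combinatorial pruning~\cite{FR,DGP}, or by message
passing~\cite{DM}; see~\cite{KM} for recent progress on the tradeoff between
$C$ and the running time. Generic local search has fared worse. Jerrum showed
that the Metropolis process on cliques can be slow when $k$ is well below
$\sqrt n$. Chen, Mossel, and Zadik~\cite{CMZ} showed that it fails for
$k=n^\alpha$ with any $\alpha<1$, even from the empty set.

Gheissari, Jagannath, and Xu~\cite{GJX} obtained a positive result by letting
the search move among all vertex sets, with a penalty for missing edges, and
starting it from the whole graph. Their proof builds on the analysis by Feige
and Ron~\cite{FR} of an algorithm that repeatedly deletes a vertex of least
degree. In this paper we give a simpler proof of their theorem, in which the
dependence between the chain and the graph is handled by a monotonicity
property of the transition probabilities.

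\subsection{Main result}
Let $V=[n]$, and let $K\subseteq V$ be a uniformly random set of size $k$. In
the random graph $G$, every pair inside $K$ is an edge, and every other pair is
an edge independently with probability $\frac12$. For $U\subseteq V$, let
$E(U)$ be the set of edges inside $U$, and define the Hamiltonian
\begin{equation}\label{eq:H}
H(U)=-|E(U)|+\gamma\Big[\binom{|U|}{2}-|E(U)|\Big].
\end{equation}
Write $W\sim U$, and call $W$ a neighbor of $U$, if the two sets differ in at
most one vertex. In particular $U\sim U$. The two Markov chains of~\cite{GJX}
move from a state $U$ as follows.
\begin{itemize}
\item \emph{Gradient descent} stays at $U$ if $U$ minimizes $H$ among the
neighbors of $U$. Otherwise it moves to a uniformly random minimizer.
\item The \emph{Gibbs sampler} at inverse temperature $\beta$ moves to
$W\sim U$ with probability
\begin{equation}\label{eq:gibbs}
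P(U,W)=\frac{e^{-\beta H(W)}}{\sum_{W'\sim U}e^{-\beta H(W')}}\,.
\end{equation}
\end{itemize}
Probabilities below are over both the graph and the chain.

\begin{Th}\label{thm:main}
Let $\gamma>3$ and $\e>0$. There is a constant $C=C(\e,\gamma)$ such that the
following hold whenever $C\sqrt n\le k\le n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item With probability at least $1-\e$, gradient descent started from $S_0=V$
satisfies $S_t=K$ for all $t\ge n$.
\item Let $\beta\ge C(\log n)/k$. With probability at least $1-\e$, the Gibbs
sampler started from $S_0=V$ satisfies $S_t=K$ for all
$n\le t\le e^{\beta k/C}$.
\end{enumerate}
\end{Th}

This contains \cite[Theorem~1.1]{GJX}, which asserts (1) for $t\ge n+2k$, and
(2) for $\beta\ge C\log n$ and $n+2k\le t\le n^{k/C}$. Indeed,
$e^{\beta k/C}\ge n^k$ for such $\beta$. Part (2) also applies to any fixed
$\beta>0$ once $n$ is large. Recovery at a large constant $\beta$ was predicted
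in~\cite{GJX} and left open there.

\begin{Rem}
The ranges of $\beta$ and $t$ in (2) are optimal up to the value of $C$.
Deleting a vertex from $K$ raises $H$ by $k-1$, so
$P(K,K)\le(1+ke^{-\beta k})^{-1}$. Hence the mean holding time at $K$ is at
most $1+e^{\beta k}/k$, which is $1+o(1)$ if $\beta k\le\frac14\log n$.
\end{Rem}

\subsubsection{The idea of the proof}
The chain deletes vertices until it lies inside $K$, and then adds back the
clique vertices that it lost. The difficulty is to show that few are lost. A
clique vertex $x$ is deleted only if it has unusually few neighbors among the
surviving non-clique vertices. That set depends on the edges at $x$, so
concentration does not apply to it directly.

The dependence, however, has a favorable sign. Adding an edge between two
surviving vertices only discourages their deletion, so it makes the observed
trajectory more likely. Given the past, such an edge is therefore present with
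probability at least $\frac12$. It follows that $x$ can have a large degree
deficit among the survivors only if its degree in $G$ is far below the
conditional expectation of that degree. This conditional expectation is a
martingale, and Doob's inequality bounds it at all times at once.

\subsubsection{Relation to earlier proofs}
The two-stage outline comes from~\cite{FR} and~\cite{GJX}. So does the plan of
bounding the probability that a single clique vertex loses degree and then
applying Markov's inequality. Lemma~\ref{lem:degrees} below is a standard union
bound of the kind used in \cite[Lemmas~2.3 and~2.4]{GJX}.

The new step is Lemma~\ref{lem:bias}, together with its use in
Lemma~\ref{lem:exceptional}. It combines monotonicity of the trajectory
probabilities with the one-variable case of Harris's inequality~\cite{Har}. It
replaces the edge-exposure argument of~\cite{FR}, which in
\cite[Lemmas~6.6 and~6.7]{GJX} constructs dominating random walks and applies
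Doob's inequality to them. Since Lemma~\ref{lem:bias} concerns the chains
themselves, we need neither the coupling of gradient descent to a peeling
process nor the coupling of the Gibbs sampler to gradient descent. We also
avoid the case analysis at the scales $\log n$ and $n/\log n$, and we do not
need to locate the global minimum of $H$. We do not revisit the results
of~\cite{GJX} on the empty initialization or on contaminated graphs.

Apart from the inequalities of Markov and Chebyshev, we use two classical facts.
\begin{itemize}
\item Hoeffding's inequality~\cite{Hoe}: a sum of $m\ge1$ independent uniform
signs exceeds $\lambda>0$ with probability at most $e^{-\lambda^2/(2m)}$.
\item Doob's maximal inequality~\cite{Doob}: for any filtration $(\F_t)$, any
square-integrable $Z$, and any $\lambda>0$, we have
$\P\big(\E[Z\mid\F_t]\ge\lambda\text{ for some }t\big)\le\E[Z^2]/\lambda^2$.
\end{itemize}

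\section{The energy landscape}\label{sec:landscape}

In this section we identify the best moves from a state that contains most of
the clique. From now on we condition on $K$. For $x\ne y$, put $a_{xy}=1$ if
$xy$ is an edge and $a_{xy}=-1$ otherwise, and put $a_{xx}=0$. Define the
signed degree of $x$ into $U$, and two constants, by
\[
D(x,U)=\sum_{y\in U}a_{xy},\qquad
\theta=\frac{\gamma-1}{\gamma+1},\qquad
\delta=\frac1{10}\min\{2\theta-1,\,1-\theta\}.
\]
The hypothesis $\gamma>3$ says that $\frac12<\theta<1$, so
$0<\delta\le\frac1{30}$. We assume throughout that $k\ge C\sqrt n$ with
$C\ge3/\delta$, so that $\delta k\ge3\sqrt n$.

The rescaled energy $h=\frac{2}{1+\gamma}H$ is given by
$h(U)=\sum_{\{x,y\}\subseteq U}(\theta-a_{xy})$. Therefore
\begin{align}
h(U\setminus\{v\})-h(U)&=D(v,U)-\theta(|U|-1) &&\text{for } v\in U,
\label{eq:delete}\\
h(U\cup\{z\})-h(U)&=\theta|U|-D(z,U) &&\text{for } z\notin U.
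\label{eq:add}
\end{align}
The following degree bounds are proved in Section~\ref{sec:deferred}.

\begin{Lemma}\label{lem:degrees}
With probability at least $1-(2/e)^n-ne^{-\delta^2k/2}$, every $U\subseteq V$
with $|K\setminus U|\le\delta k$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $z\notin K$ satisfies $D(z,U\cap K)\le2\delta k$.
\item If $U\not\subseteq K$, then some $y\in U\setminus K$ satisfies
$D(y,U)\le3\delta k$.
\end{enumerate}
\end{Lemma}

Call a move from $U$ to $W\sim U$ \emph{nearly greedy} if
$h(W)\le h(W')+\delta k$ for all $W'\sim U$.

\begin{Lemma}\label{lem:moves}
Assume the event of Lemma~\ref{lem:degrees}. Suppose that
$|K\setminus U|\le\delta k$ and that the move from $U$ to $W$ is nearly greedy.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $U\not\subseteq K$, the move deletes a vertex $v$. If $v\in K$, then
$D(v,U\setminus K)\le-k/2$.
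\item If $U\subsetneq K$, the move adds a vertex of $K$. If $U=K$, then $W=K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u=|U|$. Since $u-1\ge|U\cap K|-1\ge(1-2\delta)k\ge0.9k$, the choice of
$\delta$ gives
\begin{equation}\label{eq:room}
(2\theta-1)(u-1)\ge9\delta k
\qquad\text{and}\qquad
\theta u\ge(1-\theta)(u-1)\ge9\delta k.
\end{equation}

(a) Take $y$ from Lemma~\ref{lem:degrees}(ii). By~\eqref{eq:delete}, deleting
$y$ changes $h$ by at most $3\delta k-\theta(u-1)$. By~\eqref{eq:add}, adding a
vertex or staying at $U$ changes $h$ by at least $-(1-\theta)u$. The second
bound exceeds the first by
\[
(2\theta-1)(u-1)-(1-\theta)-3\delta k\ \ge\ 6\delta k-1\ >\ \delta k.
\]
So the move deletes some vertex $v$. Comparing it with the deletion of $y$
gives $D(v,U)\le D(y,U)+\delta k\le4\delta k$. If $v\in K$, then
\[
D(v,U\setminus K)=D(v,U)-(|U\cap K|-1)\le4\delta k-0.9k\le-k/2.
\]

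(b) For $U\subseteq K$, we use \eqref{eq:delete}--\eqref{eq:room} and
Lemma~\ref{lem:degrees}(i) to list the change in $h$ under each kind of move:
\[
\begin{array}{ll}
\text{adding a vertex of $K$:} & -(1-\theta)u\le-9\delta k,\\[2pt]
\text{staying at $U$:} & 0,\\[2pt]
\text{deleting a vertex:} & (1-\theta)(u-1)\ge9\delta k,\\[2pt]
\text{adding a vertex $z\notin K$:} & \theta u-D(z,U)\ge7\delta k.
\end{array}
\]
If $U\ne K$, only moves of the first kind are nearly greedy. If $U=K$, there
are no moves of the first kind, and only staying is nearly greedy.
\end{proof}

\section{Recovery from the full vertex set}\label{sec:recovery}

In this section we prove Theorem~\ref{thm:main}. Let $(S_t)$ be either of the
two chains, started from $S_0=V$, and let
\[
I_t=S_0\cap S_1\cap\dots\cap S_t
\]
be the set of vertices that have never been deleted up to time $t$. Let $\F_t$
be the $\sigma$-field that records the trajectory $S_0,\dots,S_t$ and the signs
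$a_{xy}$ of all pairs $\{x,y\}\not\subseteq I_t$. The sets $I_t$ decrease, so
$(\F_t)$ is a filtration. The first lemma says that the unrecorded pairs are
biased toward being edges.

\begin{Lemma}\label{lem:bias}
For all $x\ne y$ and all $t$, we have $\E[a_{xy}\mid\F_t]\ge0$ on the event
$\{x,y\in I_t\}$.
\end{Lemma}

Call a vertex $x\in K$ \emph{exceptional} if there is a time $t$ at which
$x\in I_t$ and $D(x,I_t\setminus K)\le-k/2$. Lemma~\ref{lem:bias} implies that
such vertices are rare.

\begin{Lemma}\label{lem:exceptional}
Each $x\in K$ is exceptional with probability at most $32n/k^2$.
\end{Lemma}

Both lemmas hold at every temperature. They are proved in
Section~\ref{sec:deferred}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T=\infty$ for gradient descent and $T=e^{\beta k/C}$ for the Gibbs
sampler. In both cases $T\ge n$. Consider three events:
\begin{enumerate}[label=(E\arabic*)]
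\item the conclusion of Lemma~\ref{lem:degrees} holds;
\item at most $\delta k$ vertices are exceptional;
\item every move made up to time $T$ is nearly greedy.
\end{enumerate}
By Lemma~\ref{lem:exceptional} and Markov's inequality, (E2) fails with
probability at most $32n/(\delta k^2)\le32/(\delta C^2)$. For gradient descent,
(E3) always holds. For the Gibbs sampler, a move that is not nearly greedy
exceeds the best available value of $H$ by more than
$\frac{1+\gamma}2\delta k\ge\delta k$. By~\eqref{eq:gibbs}, it has probability
at most $e^{-\beta\delta k}=T^{-\delta C}\le T^{-3}$. There are at most $n$
such moves from any state, so (E3) fails with probability at most
$T\cdot n\cdot T^{-3}\le1/n$. Finally, $C\sqrt n\le k\le n$ implies
$C^2\le k\le n\le k^2$. The total failure probability is therefore at most
\[
(2/e)^k+k^2e^{-\delta^2k/2}+\frac{32}{\delta C^2}+\frac1k\,,
\]
which is at most $\e$ for all $k\ge C^2$ if $C=C(\e,\gamma)$ is large enough.

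Now assume (E1)--(E3). We claim that, up to and including the first time
$\tau$ at which $S_\tau\subseteq K$,
\begin{equation}\label{eq:invariant}
S_t=I_t,\qquad |S_t|=n-t,\qquad
\text{every vertex of $K\setminus S_t$ is exceptional.}
\end{equation}
This is true at $t=0$. Suppose it is true at time $t$, and that
$S_t\not\subseteq K$. Then $t<n\le T$, so the next move is nearly greedy by
(E3), and $|K\setminus S_t|\le\delta k$ by (E2). By Lemma~\ref{lem:moves}(a),
the move deletes a vertex. If that vertex lies in $K$, then it is exceptional,
because $S_t=I_t$. This proves~\eqref{eq:invariant} at time $t+1$.

Thus $\tau=n-k+\ell$, where $\ell=|K\setminus S_\tau|\le\delta k$. By
Lemma~\ref{lem:moves}(b), the next $\ell$ moves add the missing clique
vertices. The chain therefore reaches $K$ at time $n-k+2\ell\le n$, and by the
same lemma it stays there up to time $T$.
\end{proof}

\section{Deferred proofs}\label{sec:deferred}

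\subsection{Degree bounds}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
Consider the inequalities
\[
D(z,K)\le\delta k\quad\text{for all }z\notin K,
\qquad\qquad
\sum_{\{x,y\}\subseteq B}a_{xy}\le|B|\sqrt n
\quad\text{for all }B\subseteq V\setminus K.
\]
By Hoeffding's inequality, the first fails for a given $z$ with probability at
most $e^{-\delta^2k/2}$. The second fails for a given $B$ with probability at
most $e^{-n}$, since the sum has at most $|B|^2/2$ terms. By a union bound, all
of them hold with the stated probability.

In that case $D(z,U\cap K)\le D(z,K)+|K\setminus U|\le2\delta k$, which is (i).
For (ii), take $B=U\setminus K$. The average of $D(y,B)$ over $y\in B$ is at
most $2\sqrt n\le\delta k$. Choose $y\in B$ with $D(y,B)\le\delta k$, and add
the bound (i) for $z=y$.
\end{proof}

\subsection{Monotonicity and the maximal inequality}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
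Write $P_g$ for the transition matrix of the chain on a fixed graph $g$.
Suppose that $xy$ is not an edge of $g$, and let $g+xy$ be the graph with this
edge added. We first show that
\begin{equation}\label{eq:monotone}
P_{g+xy}(U,W)\ge P_g(U,W)
\qquad\text{whenever $W\sim U$ and $x,y\in U\cap W$.}
\end{equation}
By~\eqref{eq:H}, adding the edge lowers the energy of every set containing both
$x$ and $y$ by $1+\gamma$, and leaves all other energies unchanged. For the
Gibbs sampler, this multiplies the numerator of~\eqref{eq:gibbs} by
$e^{\beta(1+\gamma)}$ and the denominator by at most that much.

For gradient descent, we may assume $P_g(U,W)>0$. Let $\mathcal M$ and
$\mathcal M'$ be the sets of minimizers among the neighbors of $U$, for $g$ and
for $g+xy$ respectively. Since $W\in\mathcal M$ and $x,y\in W$, the set
$\mathcal M'$ consists of those members of $\mathcal M$ that contain $x$ and
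$y$. If $U\in\mathcal M$, then $W=U\in\mathcal M'$, and both sides
of~\eqref{eq:monotone} equal $1$. Otherwise $U\notin\mathcal M'$ and
$W\in\mathcal M'$, and~\eqref{eq:monotone} reads
$1/|\mathcal M'|\ge1/|\mathcal M|$.

Now fix an atom of $\F_t$ of positive probability. It specifies a trajectory
$U_0,\dots,U_t$, with intersection $I$, and the signs of the pairs not
contained in $I$. Let $x,y\in I$. If both lie in $K$, then $a_{xy}=1$, so
assume that they do not. The law of $G$ is uniform on the graphs in which $K$
is a clique. By Bayes' rule, its conditional law is supported on those that
have the specified signs, and gives such a graph $g$ probability proportional
to
\[
w(g)=\prod_{s=1}^tP_g(U_{s-1},U_s).
\]
These graphs split into pairs $\{g,\,g+xy\}$, and $w(g+xy)\ge w(g)$
by~\eqref{eq:monotone}. So $xy$ is an edge with conditional probability at
least $\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
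Let $Z=D(x,V\setminus K)$. This is a sum of $n-k$ independent uniform signs, so
$\E[Z^2]\le n$. On the event $\{x\in I_t\}$, the terms $a_{xy}$ with
$y\notin I_t$ are recorded by $\F_t$, and Lemma~\ref{lem:bias} applies to the
others. On that event, therefore,
\[
Z-\E[Z\mid\F_t]
=\sum_{y\in I_t\setminus K}\big(a_{xy}-\E[a_{xy}\mid\F_t]\big)
\le D(x,I_t\setminus K).
\]
So if $x$ is exceptional, then either $Z\le-k/4$, or $\E[Z\mid\F_t]\ge k/4$ for
some $t$. By the inequalities of Chebyshev and Doob, each of these has
probability at most $16n/k^2$.
\end{proof}

\end{document}
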